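\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ET}{Edmonds' Theorem}
\newtheorem*{HY}{Hara--Yoshida Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\g}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The Weighted Davenport Constant in Terms of the Classical One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of exponent $n$ and let $A\subseteq\Z$ with $\gcd(A)=1$. Grynkiewicz, Marchan and Ordaz reduced the weighted Gao constant $\E_A(G)$ to the weighted Davenport constant $\D_A(G)$. For groups of bounded rank, we carry out the next reduction and express $\D_A(G)$ asymptotically through the classical constant $\D(G)$. If $A$ is any set of positive integers with $\max A\le\sqrt n/\log^3n$, then
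$$\D_A(G)=(1+o(1))\,\frac{\D(G)}{\max A},$$
and this can fail when $\max A=\sqrt{n+1}$. More generally, let $g$ be the least length of a zero-sum of weights modulo $n$. We show that every weight set with $g\ge\sqrt n\log^3n$ behaves, up to an explicit factor, like a single residue class. We also prove that $\D_A(C_n^r)=(r+o(1))g$ whenever $g\ge n^{r/(r+1)}\log^3n$, where the exponent $r/(r+1)$ is best possible. The case $A=\{1\}$ is a theorem of Girard. Finally, for a fixed finite set of nonzero weights having both signs, $\D_A(G)$ is asymptotic to a constant times $\log|G|$.
\end{abstract}

\maketitle

\section{Introduction}

Our notation is that of \cite{GMO}, with a few additions that are explained in the next section.

The \emph{Davenport constant} $\D(G)$ of a finite abelian group $G$ is the least length that forces a sequence over $G$ to have a nontrivial zero-sum subsequence. Olson \cite{Olson} determined it for $p$-groups and for groups of rank two, and Girard \cite{Girard} showed that $\D(C_n^r)\sim rn$ for each fixed $r$. No general formula is in sight: the standard lower bound can be off by an arbitrarily large amount in bounded rank \cite{Wang}, and it is not always attained even for $C_n^r$ \cite{GGWZ}.

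Adhikari and his coauthors \cite{ACFKP} \cite{AR} introduced a version with weights. For a nonempty set $A\subseteq\Z$, the constant $\D_A(G)$ is the least length that forces a nontrivial subsequence $s_1\cdots s_l$ with $\sum a_is_i=0$ for some $a_i\in A$. The constant $\E_A(G)$ is defined in the same way, but with $l=|G|$. Extending a theorem of Gao, Grynkiewicz, Marchan and Ordaz \cite{GMO} proved
\begin{equation}\label{gmo}\E_A(G)=|G|+\D_A(G)-1,\end{equation}
so what remains is to find $\D_A(G)$.

This problem has mostly been treated one family of weights at a time. Thus $\D_{[1,k]}(C_n)=\lceil n/k\rceil$ by \cite{AR} \cite{ADU}, the weights $\{\pm1\}$ are studied in \cite{AGS} \cite{MOS}, and certain weights $\{1,s\}$ in \cite{BR}. For more general $A$, Thangadurai \cite{Th} showed that $\D_A(G)\le\lceil\D(G)/|A|\rceil$ when $G$ is a $p$-group and the weights are nonzero and distinct modulo $p$. Our aim is to find the true asymptotic value, for arbitrary weights and for all groups of bounded rank. As with \eqref{gmo}, the answer is a relation between two invariants, and it holds for groups where neither is known.

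Let $n$ be the exponent of $G$. Since $\D_{b\cdot A}(G)=\D_A(bG)$, we may assume $\gcd(A)=1$. The \emph{girth} $\g_A(n)$ is the least $g\ge1$ such that some $g$ elements of $A$, not necessarily distinct, sum to zero modulo $n$ (see also \cite{MOSS}). Call a pair $(m,k)$ of positive integers \emph{admissible} if $m\mid n$ and
$$u\cdot A\subseteq[1,k]+m\Z\qquad\mbox{for some $u$ coprime to $n$}.$$
Clearly $\g_A(n)\ge m/k$ for every such pair. An admissible pair is \emph{optimal} if $m/k$ is maximal.

In the next three statements, $r$ is a fixed positive integer, and $o(1)$ tends to zero as $n\to\infty$, uniformly in $A$ and $G$. Note that $|G|\le n^r$ holds whenever $G$ has rank at most $r$.

\begin{theorem}\label{main}
Let $G$ be an abelian group of exponent $n$ with $|G|\le n^r$, and let $A\subseteq\Z$ satisfy $\gcd(A)=1$ and $\g_A(n)\ge\sqrt n\log^3n$. If $(m,k)$ is an optimal pair, then
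$$\D_A(G)=(1+o(1))\,\frac{\D_{1+m\Z}(G)}{k}.$$
\end{theorem}

If $\gcd(m,n/m)=1$, and so in particular if $m=n$ or $n$ is squarefree, then the Chinese Remainder Theorem gives $\D_{1+m\Z}(G)=\D(G/mG)$, a classical Davenport constant. By Lemma \ref{log}, the hypothesis on the girth holds for large $n$ whenever $\D_A(G)\ge\sqrt n\log^5n$. For small positive weights, the theorem takes the following form.

\begin{corollary}\label{small}
Let $G$ be an abelian group of exponent $n$ with $|G|\le n^r$, and let $A$ be a set of positive integers with $\gcd(A)=1$ and $\max A\le\sqrt n/\log^3n$. Then
$$\D_A(G)=(1+o(1))\frac{\D(G)}{\max A}\qquad\mbox{and}\qquad \E_A(G)=|G|+(1+o(1))\frac{\D(G)}{\max A}.$$
\end{corollary}

So the number of weights, which governs Thangadurai's bound, is asymptotically irrelevant here: the two weights $1$ and $k$ do as well as all of $[1,k]$. For the groups $C_n^r$, we obtain an explicit value, and Girard's theorem is the case $A=\{1\}$.

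\begin{theorem}\label{homo}
Let $A\subseteq\Z$ satisfy $\gcd(A)=1$ and $\g_A(n)\ge n^{r/(r+1)}\log^3n$. Then
$$\D_A(C_n^r)=(r+o(1))\,\g_A(n).$$
\end{theorem}

The ranges in Corollary \ref{small} and Theorem \ref{homo} are best possible up to the logarithmic factors, as two examples at the end of the paper show. The following much easier result complements Corollary \ref{small}. Together they cover every fixed finite set of nonzero weights with $\gcd(A)=1$.

\begin{theorem}\label{mixed}
Let $A\subseteq\Z\setminus\{0\}$ be finite and contain elements of both signs. There is a constant $c_A>0$ such that $\D_A(G)=(c_A+o(1))\log|G|$ as $|G|\to\infty$ through groups of bounded rank.
\end{theorem}

All these results are asymptotic, and our proof of Theorems \ref{main} and \ref{homo} gives no rate of convergence. We do not evaluate $c_A$. Nor do we treat weight sets that vary with $n$ and have girth below $\sqrt n\log^3n$.

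The proof of Theorem \ref{main} shows that a long sequence can be cut into boundedly many classes such that only the total weight put on each class matters. The choice between expansion and a character with small values, on which this rests, comes from Alon and Dubiner \cite{AD}. The recursion over the faces of a convex set is modeled on Zakharov's flag decomposition for $\F_p^r$ \cite{Zak}. Both ideas have to be adapted here to arbitrary groups, to weights, and to sequences much shorter than the exponent.

\section{Notation and Preliminaries}

\subsection{Sumsets}
Groups are written additively. For a subset $Y$ and $h\ge0$, we write $hY$ for the $h$-fold sumset, with $0Y=\{0\}$, and $u\cdot Y$ for the dilate. For a group $H$, however, $mH=\{mx\mid x\in H\}$. If $Y=-Y$ contains $0$ and generates the finite group $U$, then its \emph{diameter} is the least $h$ with $hY=U$. For $X\subseteq U$, the function $x\mapsto|(X+x)\setminus X|$ is even and subadditive. We write $\widehat X(\chi)=\sum_{x\in X}\chi(x)$ for a character $\chi$. Logarithms without a base are natural.

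\subsection{Sequences}
Let $S=s_1\cdots s_N$ be a sequence over $G$ and let $I\subseteq[1,N]$. We put $H(I)=\langle s_i\mid i\in I\rangle$ and $\langle S\rangle=H([1,N])$. A \emph{weighted sum over $I$} is an element $\sum_{i\in I}a_is_i$ with $a_i\in A\cup\{0\}$. The sequence is \emph{$A$-free} if no nontrivial subsequence has sum zero with weights from $A$. Thus $\D_A(G)-1$ is the maximal length of an $A$-free sequence. Repeating each element of a basis, or a single element of order $n$, exactly $\g_A(n)-1$ times shows
\begin{equation}\label{lower}\D_A(C_n^r)>r(\g_A(n)-1)\qquad\mbox{and}\qquad\D_A(G)\ge\g_A(n).\end{equation}

\subsection{Asymptotic Conventions}
For Theorems \ref{main} and \ref{homo}, it suffices to show that every sequence of instances with $n\to\infty$ has a subsequence along which the asserted formula holds. So all objects depend on the instance unless they are called \emph{fixed}, and every assertion is understood to hold after passing to a subsequence of instances. The symbols $O$, $o$ and $\gg$ refer to this limit, where $x\gg y$ means $x\ge cy$ for a fixed $c>0$. A residue class is \emph{bounded} if it has a representative that is $O(1)$.

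\subsection{Preliminary Results}
For a subgroup $H\le G$, we have \cite[Lemma 3.1]{GMO}
\begin{equation}\label{super}\D_A(G)-1\ge(\D_A(H)-1)+(\D_A(G/H)-1).\end{equation}
The next two results are needed only for Lemma \ref{cover}. The first is the base packing theorem from \cite{Ed}.

\begin{ET}
A finite multiset of vectors in $\R^t$ contains $b$ disjoint bases if, for every proper subspace $F$ spanned by some of them, at least $b\codim F$ of them lie outside $F$.
\end{ET}

The second is from \cite{HY}. It combines the convergence of the $F$-pure threshold to the log canonical threshold with the formula for $\nu(p)$ in terms of the former; see \cite[Sections 1 and 3]{MTW}.

\begin{HY}
Let $f\in\Z[y_1,\ldots,y_t]$ be nonzero with $f(0)=0$. For a large prime $p$, let $\nu(p)$ be the largest $\nu$ with $f^\nu\notin(y_1^p,\ldots,y_t^p)$ in $\F_p[y_1,\ldots,y_t]$. As $p\to\infty$, the ratio $\nu(p)/p$ tends to the supremum of all $c>0$ for which $|f|^{-2c}$ is integrable near $0\in\mathbb C^t$.
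\end{HY}

\section{The Proofs}

We first collect four lemmas. The proof of the first is the rank argument familiar from bounds on Shannon and Sperner capacities \cite{Haemers} \cite{Blokhuis}.

\begin{lemma}\label{log}
If $G$ is a finite abelian group of exponent $n$ and $A\subseteq\Z$ is nonempty, then $\D_A(G)\le\g_A(n)\log|G|+1$.
\end{lemma}

\begin{proof}
We may assume $g=\g_A(n)\ge2$. The partial sums of a shortest zero-sum of weights give $x_j\in\Z/n\Z$, for $j\in\Z/g\Z$, with every $x_{j+1}-x_j$ in $A$ modulo $n$. Let $s_1\cdots s_N$ be $A$-free, and map $y\in(\Z/g\Z)^N$ to $\sum x_{y_i}s_i$. Distinct points of one fiber never differ by a vector from $\{0,1\}^N$.

The circulant matrix $M$ of size $g$ with first row $(1,-1,0,\ldots,0)$ has rank $g-1$, and the submatrix of $M^{\otimes N}$ indexed by a fiber is an identity matrix. Hence $g^N\le|G|(g-1)^N$, so $N\le g\log|G|$.
\end{proof}

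For an optimal pair $(m,k)$, we replace $A$ by $u\cdot A$, which changes neither $\D_A(G)$ nor $\g_A(n)$. Then $\gcd(A\cup\{n\})=1$, and each $a\in A$ has least positive residue $\bar a\in[1,k]$ modulo $m$. We put
$$q=m/k\qquad\mbox{and}\qquad\kappa=kn/m=n/q.$$

\begin{lemma}\label{weights}
Under the hypotheses of Theorem \ref{main}, the following hold.

(i) $\g_A(n)=(1+o(1))q$. In particular, $m\ge q\ge\sqrt n$ and $\kappa=O(q/\log^6n)$.

(ii) If $x\equiv y\pmod m$ and $y\ge0$, then $(x,y)\in\Z/n\Z\oplus\Z$ is a sum of at most $y/k+2\kappa$ elements $\pm(a,\bar a)$ with $a\in A$. If $y\ge k\kappa$, no minus signs are needed.
\end{lemma}

\begin{proof}
Let $g=\g_A(n)$, $\ell=\lceil\log_2n\rceil$ and $h=\lfloor(g-2)/\ell\rfloor$, and let $A_0$ be the image of $A\cup\{0\}$ in $\Z/n\Z$. For some $j<h$, the set $X=jA_0$ satisfies $|X+A_0|\le n^{1/h}|X|$. By the definition of $g$, we have $-a\notin\ell X$ for $a\in A$. Fourier inversion therefore gives a nontrivial character $\chi(x)=e^{2\pi iwx/n}$ with $|\widehat X(\chi)|\ge n^{-1/\ell}|X|\ge|X|/2$. For $a\in A$,
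$$|1-\chi(a)|\,|\widehat X(\chi)|\le2\,|(X+a)\setminus X|\le2(n^{1/h}-1)|X|.$$
Thus $wa\equiv c_a\pmod n$ with $|c_a|\le K$, where $K=O(n\log^2n/g)=o(\sqrt n)$.

Let $d=\gcd(w,n)$ and write $w\equiv dw'\pmod n$ with $w'$ coprime to $n$. Then $w'a\equiv c_a/d\pmod{n/d}$. Some $c_a$ is nonzero, so $d\le K$. If $c_a=0$, then $da\equiv0\pmod n$. If $c_a>0>c_b$, then $|c_b|a+c_ab\equiv0\pmod n$. Both are impossible, as $g>2K$. Hence all $c_a$ have the same strict sign, and $(n/d,\lfloor K/d\rfloor)$ is admissible. By optimality, $q\ge n/K$, that is, $\kappa\le K$.

Let $\Lambda\le\Z/n\Z\oplus\Z$ be generated by the pairs $(a,\bar a)$. The greatest common divisor $b$ of the $\bar a$ is coprime to $m$, so $(m,\max\bar a/b)$ is admissible. Thus $b=1$, and $\overline{a^*}=k$ for some $a^*\in A$. It follows that $\Lambda=\langle(c,1),(m',0)\rangle$ for some $c$ and some $m'$ with $m\mid m'\mid n$. Then $a\equiv c\bar a\pmod{m'}$ for all $a\in A$, so $c$ is coprime to $m'$ and $(m',k)$ is admissible. Hence $m'=m$ and
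$$\Lambda=\{(x,y)\mid x\equiv y\!\!\pmod m\}.$$

The group $\Lambda/\langle(a^*,k)\rangle$ has order $\kappa$. So each $(x,y)\in\Lambda$ is a sum of fewer than $\kappa$ pairs $(a,\bar a)$ and of a multiple $j(a^*,k)$, where necessarily $y/k-\kappa\le j\le y/k$. This proves (ii). Applying (ii) to $(0,m)$ gives $q\le g\le q+2\kappa$, and (i) follows since $\kappa\le K=o(g)$.
\end{proof}

\begin{lemma}\label{balls}
Let $U$ be an abelian group with $mU=\{0\}$ and $|U|\le m^{2r}$, where $m\to\infty$. Let $Y=-Y$ be a generating set containing $0$.

(i) For $0<\alpha\le1$, there is $h\le8rm\alpha^{1/(4r)}$ with $|hY|\ge\alpha|U|$.

(ii) If $Y$ has diameter $\gg m$, then some nonzero homomorphism $U\to\Z/m\Z$ is bounded on $Y$.

(iii) Every element of $hY$ has the form $\sum_{j=1}^lc_jy_j$ with $y_j\in Y$, integers $c_j\ge1$, $\sum c_j\le h$ and $l\le\log_2|U|$.
\end{lemma}

\begin{proof}
(i) We may assume $\alpha|U|>1$. Then $m\alpha^{1/(2r)}=m^\theta$ with $0<\theta\le1$. Choose generators $y_1,y_2,\ldots\in Y$ of $U$ such that $y_j$ has order $m_j\ge2$ modulo its predecessors. Then $m_j\le m$ and $\prod m_j=|U|$. The sums $\sum c_jy_j$ with $0\le c_j<m_j^\theta$ are distinct, and there are at least $|U|^\theta\ge\alpha|U|$ of them. At most $4r$ of the $m_j$ exceed $\sqrt m$, and there are at most $2r\log_2m$ in all. Hence
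$$\sum m_j^\theta\le4rm^\theta+2rm^{\theta/2}\log_2m\le8rm^{(1+\theta)/2}=8rm\alpha^{1/(4r)}.$$

(ii) Let $h$ be one sixth of the diameter, rounded down. For some $j\in[h,2h-1]$, the set $X=jY$ satisfies $|X+Y|\le|X|+|U|/h$, and $|X|\gg|U|$ by (i). Since $3X\ne U$, Fourier inversion and Parseval's identity give a nontrivial character $\chi$ with $|\widehat X(\chi)|\ge|X|^2/|U|\gg|U|$. For $y\in Y$, we have $|1-\chi(y)|\,|\widehat X(\chi)|\le2|U|/h$, so $|1-\chi(y)|=O(1/m)$. The values of $\chi$ are $m$-th roots of unity, and the claim follows.

(iii) This is an argument from \cite{ES}. Take such a representation with $l$ minimal. If $2^l>|U|$, there are disjoint $P,Q\subseteq[1,l]$ with $P\neq\emptyset$, $|P|\ge|Q|$ and $\sum_Py_j=\sum_Qy_j$. Subtracting $\min_Pc_j$ from the coefficients in $P$ and adding it to those in $Q$ decreases $l$ and does not increase $\sum c_j$, a contradiction.
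\end{proof}

In the next lemma and its proof, intervals are real.

\begin{lemma}\label{cover}
Let $V\subseteq\Z^t$ be finite and let $\lambda_v\ge0$ for $v\in V$. Suppose $\sum_{v\notin F}\lambda_v\ge\codim F$ for every proper subspace $F$ spanned by a subset of $V$. Then every translate of $Z=\sum_{v\in V}[0,\lambda_v]v$ meets $\Z^t$.
\end{lemma}

\begin{proof}
We must show $Z+\Z^t=\R^t$. We may assume $t\ge1$ and, approximating from above, that $\lambda_v=c_v/b$ with integers $c_v$ and $b\geq1$. By Edmonds' Theorem, we may decrease the $c_v$ so that the multiset with $c_v$ copies of each $v$ is a union of $b$ bases. Let $f(y)=\prod_v\langle v,y\rangle^{c_v}$, a form of degree $bt$.

The product of the linear forms of one basis becomes $y_1\cdots y_t$ after a linear substitution. So H\"older's inequality shows that $|f|^{-2c}$ is locally integrable for $c<1/b$. Comparing degrees gives $\nu(p)\le p/b$, and thus $\nu=\nu(p)=p/b-o(p)$ by the Hara--Yoshida Theorem. Let $y^\alpha$ be a monomial of $f^\nu$ modulo $p$ with all $\alpha_j<p$. Its degree is $\nu bt$, so $p-1-\alpha_j=o(p)$ for all $j$.

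The group algebra of $\Z^t/p\Z^t$ over $\F_p$ is $\F_p[y_1,\ldots,y_t]/(y_1^p,\ldots,y_t^p)$, where $v$ corresponds to $X^v=\prod_j(1+y_j)^{v_j}$. Here $X^v-1$ equals $\langle v,y\rangle$ plus terms of higher degree. Therefore
$$\prod_v(X^v-1)^{c_v\nu}\prod_jy_j^{p-1-\alpha_j}$$
is a nonzero multiple of $\prod_jy_j^{p-1}$, which is the sum of all group elements. Expanding the product, we see that $pZ+[0,o(p)]^t$ meets every class of $\Z^t$ modulo $p$. Now divide by $p$, let $p\to\infty$, and use that $Z+\Z^t$ is closed.
\end{proof}

From here through Proposition \ref{cells}, we assume the hypotheses of Theorem \ref{main}, and $S=s_1\cdots s_N$ is a sequence over $G$. Note that $|G|\le m^{2r}$ and $0\notin A$. We put $\bar0=0$.

A \emph{chart} of dimension $t\ge0$ on $I\subseteq[1,N]$ is a map $i\mapsto v_i$ from $I$ onto a fixed finite set $V\subseteq\Z^t$ spanning $\R^t$, such that
\begin{itemize}
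\item each \emph{cell} $I_v=\{i\in I\mid v_i=v\}$ satisfies $|I_v|\gg q$, and
\item some homomorphism $\xi:H(I)\to(\Z/m\Z)^t$ has $\xi(s_i)\equiv v_i$ for all $i\in I$.
\end{itemize}
For a subspace $F$ spanned by a subset of $V$, let $I_F=\{i\in I\mid v_i\in F\}$. Since $|\xi(H(I))|\gg m^t$ and $|\xi(H(I_F))|\le m^{\dim F}$, we have
\begin{equation}\label{index}|H(I_F)|=O\bigl(|H(I)|/m^{\codim F}\bigr).\end{equation}
In particular, $t\le2r$. For $J\subseteq I$, define the subgroup
$$T(J)=\Bigl\{\sum_{i\in J}c_is_i\ \Big|\ c_i\in\Z,\ \sum_{i\in J}c_iv_i=0\Bigr\}.$$
The chart is \emph{absorbing} if there is $R\subseteq I$ with $|R|=o(q)$ such that the weighted sums over $R$ contain a coset of $T(I)+mH(I)$. The following is the heart of the argument.

\begin{proposition}\label{absorb}
Let $\eps>0$ be fixed and suppose $\eps q\le N=O(q)$. Then there is an absorbing chart on a set $I$ with $|I|\ge N-\eps q$.
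\end{proposition}

\begin{proof}
\textbf{Step 1.} We choose the chart. Consider all subsequences of instances, all fixed $\eps'<\eps$, and all charts on sets $I_0$ with $|I_0|\ge N-\eps'q$. There is one of dimension $0$. Take one whose dimension $t$ is maximal. Fix $\eta>0$ so small that $(r+1)\eta<\eps-\eps'$ and that every cell has at least $2(r+1)\eta q$ elements.

Choose $I\subseteq I_0$ to maximize $|I|-\eta q\log_n|T(I)|$. Then $|I_0\setminus I|\le r\eta q$, so the chart restricts to a chart on $I$, and
\begin{equation}\label{robust}[T(I):T(J)]\le n^{|I\setminus J|/(\eta q)}\qquad\mbox{for all }J\subseteq I.\end{equation}
Call $J\subseteq I$ \emph{large} if $|I\setminus J|\le\eta q/4$. A large set has $\gg q$ elements in every cell and satisfies $[T(I):T(J)]\le n^{1/4}$. If $|I\setminus J|=o(q/\log n)$, then \eqref{robust} gives $T(J)=T(I)$. In that case $H(J)=H(I)$ as well, because two terms from one cell differ by an element of $T(I)$.

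Fix a basis for the integer relations among the vectors of $V$, and let $L\ge2$ be a fixed bound for the $\ell_1$-norms of its members. Let $Y(J)$ be the set of all sums $\sum_{i\in J}c_is_i$ with $\sum c_iv_i=0$, all $c_i\in\{0,\pm1\}$, and at most $L$ of the $c_i$ nonzero. For large $J$, this set contains all differences of terms of $J$ within a cell, and it realizes each basic relation on distinct indices. Consequently:
\begin{equation}\label{gen}\mbox{if $\sum_{i\in J}c_iv_i=0$, then $\sum_{i\in J}c_is_i$ is a sum of $O(\sum|c_i|)$ elements of $Y(J)$.}\end{equation}
In particular, $Y(J)$ generates $T(J)$.

\bigskip

\textbf{Step 2.} Let $\phi:H(I)\to H(I)/mH(I)$ be the natural map. We show that there is $\Delta=o(m)$ such that, for every large $J$, the set $\phi(Y(J))$ has diameter at most $\Delta$ in $\phi(T(J))$.

Otherwise, along a subsequence, some large $J$ has diameter $\gg m$. By Lemma \ref{balls}(ii), there is a nonzero homomorphism $\phi(T(J))\to\Z/m\Z$ bounded on $\phi(Y(J))$. Extend it to $H(I)/mH(I)$, and let $\chi:H(I)\to\Z/m\Z$ be its composition with $\phi$.

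Choose $i_1,\ldots,i_t\in J$ such that the $v_{i_l}$ form a fixed basis of $\R^t$. There are a fixed integer $\mu\ge1$ and fixed integral linear forms $f_l$ with $\mu v=\sum_lf_l(v)v_{i_l}$ for all $v$. Define a homomorphism $\psi:H(I)\to\Z/m\Z$ by
$$\psi(x)=\mu\chi(x)-\sum_{l=1}^tf_l(\xi(x))\,\chi(s_{i_l}).$$
For $i\in J$, we have $\psi(s_i)=\chi\bigl(\mu s_i-\sum_lf_l(v_i)s_{i_l}\bigr)$, which by \eqref{gen} has a representative $u_i=O(1)$. On $T(J)$, we have $\xi=0$ and so $\psi=\mu\chi$. Hence $\psi(T(J))$ contains a nonzero bounded class, and $|\psi(T(J))|\gg m$.

The pairs $(v_i,u_i)$ take boundedly many values. After passing to a subsequence and deleting $o(q)$ indices from $J$, we get a set $J'$ on which each value that occurs does so $\gg q$ times. Suppose these values do not span $\R^{t+1}$. The $v_i$ with $i\in J'$ still span $\R^t$, so $u_i$ is then a linear function of $v_i$ on $J'$, and $\psi$ vanishes on $T(J')$. This gives $[T(I):T(J')]\gg m\ge\sqrt n$, whereas \eqref{robust} bounds this index by $n^{1/4+o(1)}$.

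So $i\mapsto(v_i,u_i)$ is a chart of dimension $t+1$ on $J'$. As $|J'|\ge N-(\eps'+(r+1)\eta)q$, this contradicts the choice of $t$.

\bigskip

\textbf{Step 3.} We find a set $R_1$ whose weighted sums contain a coset of $mH(I)$.

Call a set of indices a \emph{switch} with value $x$ if two weighted sums over it differ by $x$. The weighted sums over a disjoint union of switches with values $x_1,\ldots,x_l$ contain a translate of $\{0,x_1\}+\ldots+\{0,x_l\}$. If $y=\sum_{i\in B}c_is_i$ with $c_i\in\{0,\pm1\}$, then $B$ is a switch with value $\pm ay$ for every $a\in A$: put the weight $a$ either on the positive or on the negative terms.

Let $M=2\kappa\lceil\log_2n\rceil\lceil\log_2|G|\rceil$. Successively choose disjoint sets $B_1,\ldots,B_M\subseteq I$, each maximal among the remaining indices subject to its terms having distinct subset sums. Their union $R_1$ has at most $M\log_2|G|=o(q/\log n)$ elements, by Lemma \ref{weights}(i). So $H(I)$ is generated by at most $\log_2|G|$ terms $y$ with indices in $I\setminus R_1$. By maximality, each such $y$ is a $\{0,\pm1\}$-combination of the terms of every $B_l$.

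By Lemma \ref{weights}(ii) applied to $(2^jm,0)$, the element $2^jmy$ is a sum of at most $2\kappa$ elements $\pm ay$. Hence the union of any $2\kappa$ of the $B_l$ is a switch with value $2^jmy$. We form disjoint such switches for all our generators $y$ and all $0\le j<\lceil\log_2n\rceil$. The subset sums of their values fill $mH(I)$.

\bigskip

\textbf{Step 4.} We find a set $R_2$ that takes care of subgroups of small index. From now on, $J$ denotes the set of indices of $I$ not yet used.

As long as $|I\setminus J|=o(q/\log n)$, the elements $ay$ with $a\in A$ and $y\in Y(J)$ generate $T(I)$. So we can pick, one at a time, at most $\log_2|G|$ disjoint switches of size at most $L$ whose values generate $T(I)$. We do this for $\lceil n^{1/4}\rceil$ rounds, using a set $R_2$ of $O(n^{1/4}\log n)=o(q/\log n)$ indices.

In any quotient of $T(I)$, each round enlarges the set of subset sums of the values unless that set is already everything. Thus these subset sums meet every coset of every subgroup of index at most $n^{1/4}$ in $T(I)$.

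\bigskip

\textbf{Step 5.} Finally, we find a set $R_3$ of $o(q)$ further indices whose weighted sums, taken modulo $mH(I)$, contain a coset of $\phi(T(J))$ for the set $J$ that is then left.

We choose switches greedily. At each stage, with $U=\phi(T(J))$, we have a nonempty set $X\subseteq U$, a translate of which consists of images of weighted sums over the switches chosen in this process. Initially $X=\{0\}$. Suppose that $J$ is large and $\alpha=|X|/|U|\le1/2$. By Step 2 and Lemma \ref{balls}(i), we have $|h\phi(Y(J))|\ge2|X|$ for some
$$h\le\min\{\Delta,\,8rm(2\alpha)^{1/(4r)}\}.$$
Since $\sum_x|X\cap(X+x)|=|X|^2$, some $x\in h\phi(Y(J))$ has $|(X+x)\setminus X|\ge|X|/2$. By Lemmas \ref{balls}(iii) and \ref{weights}(ii), this $x$ is a sum of at most $h'=h/k+2\kappa\log_2|G|$ elements $\phi(ay)$ with $a\in A$ and $y\in Y(J)$. By subadditivity, one of them satisfies
$$|X+\{0,\phi(ay)\}|\ge\Bigl(1+\frac1{2h'}\Bigr)|X|.$$

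Use the corresponding switch, which has at most $L$ indices, and enlarge $X$ accordingly. The group $U$ may now shrink to a subgroup $U'$. If so, replace $X$ by its largest intersection with a coset of $U'$, translated into $U'$. This does not decrease the density.

The number of stages with $2^{-j-1}<\alpha\le2^{-j}$ is therefore
$$O\bigl(q\min\{\Delta/m,\,2^{-j/(4r)}\}+\kappa\log n\bigr).$$
The sum of these bounds over $1\le j\le\log_2|G|$ is $o(q)$. Hence $J$ stays large, and the process reaches density greater than $1/2$. Now run it a second time on the unused indices, ending with the group $U$. The first set has density greater than $1/2$ in some coset of $U$, and the second has density greater than $1/2$ in $U$. So their sum contains a coset of $U$, as required.

\bigskip

By Steps 4 and 5, the weighted sums over $R_2\cup R_3$ contain a coset of $\phi(T(I))$ modulo $mH(I)$. By Step 3, the set $R=R_1\cup R_2\cup R_3$ shows that the chart is absorbing.
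\end{proof}

On an absorbing chart, a real solution with room to spare can be rounded to a weighted zero-sum.

\begin{lemma}\label{round}
Suppose $I$ carries an absorbing chart. Let $w_i\in\Z$ and $W_v\in\R$ satisfy
$$\sum_{i\in I}w_is_i\in mH(I)\qquad\mbox{and}\qquad\sum_{i\in I}w_iv_i=\sum_{v\in V}W_vv,$$
with $W_v\gg m$ and $k|I_v|-W_v\gg m$ for all $v\in V$. Then $S$ is not $A$-free.
\end{lemma}

\begin{proof}
Let $c=\sum_{i\in R}a_is_i$ be a weighted sum in the coset covered by $R$. The vector
$$\sum_{i\in I}w_iv_i-\sum_{i\in R}\bar a_iv_i-\sum_{v\in V}\lfloor W_v\rfloor v$$
has norm $o(m)$ and lies in the fixed lattice generated by $V$. So there are integers $W_v'=W_v+o(m)$ with $\sum_VW'_vv=\sum_Iw_iv_i-\sum_R\bar a_iv_i$.

We have $W'_v\ge k\kappa$, so by Lemma \ref{weights}(ii), $W'_v$ is a sum of at most $W'_v/k+2\kappa\le|I_v\setminus R|$ numbers $\bar a$. This yields $a_i\in A\cup\{0\}$ for $i\in I\setminus R$, not all zero, such that $\sum_I(\bar a_i-w_i)v_i=0$. Then
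$$x:=\sum_{i\in I}a_is_i=\sum_{i\in I}(\bar a_i-w_i)s_i+\sum_{i\in I}(a_i-\bar a_i)s_i+\sum_{i\in I}w_is_i\in T(I)+mH(I).$$
Thus $c-x$ is also a weighted sum over $R$. Using it in place of $c$ gives a nontrivial weighted zero-sum.
\end{proof}

We draw two consequences. The first is an explicit upper bound.

\begin{proposition}\label{upper}
Let $\rho\ge0$ be a fixed integer. If $S$ is $A$-free and $|\langle S\rangle|=o(m^{\rho+1})$, then $N\le(\rho+o(1))q$.
\end{proposition}

\begin{proof}
We use induction on $\rho$. If the claim fails, then after shortening $S$ we have $N=(\lambda+o(1))q$ with a fixed $\lambda>\rho$. Fix $\eps>0$ with $\eps(\rho+1)<\lambda-\rho$, and take the chart given by Proposition \ref{absorb}.

Suppose that some subspace $F$ of codimension $c\ge1$, spanned by a subset of $V$, has $|I\setminus I_F|\le(1+\eps)cq$. By \eqref{index}, $|H(I_F)|=o(m^{\rho-c+1})$. So $c\le\rho$, and $|I_F|\le(\rho-c+o(1))q$ by induction. This gives $\lambda\le\rho+\eps(\rho+1)$, a contradiction.

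Hence Lemma \ref{cover} applies, in the lattice generated by $V$, with $\lambda_v=|I_v|/((1+\eps)q)$. It gives integers $c_v$ and real numbers $0\le\theta_v\le\lambda_v$ with
$$\sum_vc_vv=\sum_v(\theta_v+\eps\lambda_v/2)v.$$
Put $w_i=mc_v$ for one index $i$ of each cell $I_v$, and $w_i=0$ otherwise. Put $W_v=m(\theta_v+\eps\lambda_v/2)$. Then $W_v\gg m$ and $W_v\le\frac{1+\eps/2}{1+\eps}k|I_v|$, so Lemma \ref{round} shows that $S$ is not $A$-free, a contradiction.
\end{proof}

For the second, call $(w_i)$ an \emph{$m$-relation} if the $w_i$ are nonnegative integers, not all zero, and $\sum w_is_i\in m\langle s_i\mid w_i>0\rangle$. This notion no longer involves the individual weights.

\begin{proposition}\label{cells}
Let $0<\eps<1$ be fixed, and let $S$ be $A$-free with $N=O(q)$. Then there are boundedly many disjoint nonempty sets $C_1,\ldots,C_l\subseteq[1,N]$, missing at most $\eps q$ indices, such that no $m$-relation supported on their union satisfies
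\begin{equation}\label{cap}\sum_{i\in C_j}w_i\le(1-\eps)k|C_j|\qquad\mbox{for all }j.\end{equation}
\end{proposition}

\begin{proof}
We use induction on a fixed integer $\rho\ge0$ with $|\langle S\rangle|=O(m^\rho)$. If $N\le\eps q$, take $l=0$. Otherwise take an absorbing chart on $I$ with $|I|\ge N-\eps q/2$. Its dimension $t$ is positive, since for $t=0$ Lemma \ref{round} would apply with all $w_i=0$ and $W_0=k|I|/2$.

Let $b$ be the number of linear hyperplanes $F$ spanned by subsets of $V$. For each of them, $|H(I_F)|=O(m^{\rho-1})$ by \eqref{index}. So $\rho\ge1$, and we may apply the induction hypothesis, with $\eps/(2b)$, to the terms indexed by $I_F$. Delete from $I$ all indices missed in any of these applications. Partition the rest into boundedly many sets $C_j$, so that each $C_j$ lies in a cell and is contained in, or disjoint from, each set obtained by induction.

Suppose that, for infinitely many instances, there is an $m$-relation supported on the $C_j$ and satisfying \eqref{cap}. By the induction hypothesis, its support lies in no $I_F$, so the vectors $v_i$ with $w_i>0$ span $\R^t$. Thus $z=\sum w_iv_i$ is an interior point of the cone generated by $V$. Applying $\xi$ to the relation shows $z\equiv0\pmod m$, and $z=O(kN)=O(m)$. We may therefore assume that $z/m$ is fixed. Being interior, it equals $\sum_V\beta_vv$ with fixed $\beta_v>0$. For a small fixed $\tau>0$, the numbers
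$$W_v=(1-\tau)\sum_{i\in I_v}w_i+\tau\beta_vm$$
satisfy $\sum W_vv=z$, $W_v\gg m$ and $k|I_v|-W_v\ge\eps k|I_v|-\tau\beta_vm\gg m$. By Lemma \ref{round}, $S$ is not $A$-free, a contradiction.
\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
The set $1+m\Z$ has girth $m$ and optimal pair $(m,1)$. By Lemma \ref{weights}, we have $m\ge(1-o(1))\sqrt n\log^3n$, and the proof of that lemma is unaffected by the factor $1-o(1)$. So all of the above applies to $1+m\Z$ as well as to $A$. Let $(A_1,k_1)$ and $(A_2,k_2)$ be the pairs $(A,k)$ and $(1+m\Z,1)$, in either order.

Let $S$ be $A_1$-free of length $\D_{A_1}(G)-1$. This length is $O(m/k_1)$ by Proposition \ref{upper} with $\rho=2r$. Fix $0<\eps<1$, take $C_1,\ldots,C_l$ from Proposition \ref{cells}, and choose a term $y_j$ with index in $C_j$. Let $S'$ consist of $\lfloor(1-\eps)k_1|C_j|/k_2\rfloor$ copies of each $y_j$.

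Suppose $S'$ has a nontrivial zero-sum with weights from $A_2\subseteq[1,k_2]+m\Z$. Replacing each weight by its residue in $[1,k_2]$ changes the sum by $m$ times a combination of the terms used. This gives an $m$-relation of $S$ with total weight at most $(1-\eps)k_1|C_j|$ on each $C_j$, which is impossible. So $S'$ is $A_2$-free, and
$$k_2\D_{A_2}(G)\ge(1-\eps)\bigl(k_1\D_{A_1}(G)-\eps m\bigr)-O(k).$$
Here $k=o(m)$, and $k_1\D_{A_1}(G)\ge m$ by \eqref{lower}. Since $\eps$ is arbitrary and the inequality holds in both orders, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Let $k=\max A$. The pair $(n,k)$ is admissible, so $\g_A(n)\ge n/k\ge\sqrt n\log^3n$. Let $(m',k')$ be optimal, say $ua\equiv a'\pmod{m'}$ with $a'\in[1,k']$ for $a\in A$. Then $m'/k'\ge n/k\ge k$. For $a,b\in A$, the integers $ab'$ and $a'b$ lie in $[1,m']$ and are congruent modulo $m'$, so they are equal. As $\gcd(A)=1$, the common ratio $a'/a$ is a positive integer. Hence $k'\ge k$, which forces $(m',k')=(n,k)$. Now apply Theorem \ref{main} and \eqref{gmo}.
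\end{proof}

\begin{proof}[Proof of Theorem \ref{homo}]
The lower bound is \eqref{lower}. By Lemma \ref{weights}(i), we have $m\ge q=(1+o(1))\g_A(n)$, so $n^r=o(m^{r+1})$. Proposition \ref{upper} with $\rho=r$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $k=\max_{a\in A}|a|$, and let $c_A$ be the supremum of $(\D_A(G)-1)/\log|G|$ over all nontrivial finite abelian groups. Since $A$ has both signs, $\g_A(n)\le2k$ for all $n$, so $c_A\le2k$ by Lemma \ref{log}. Also $c_A>0$, as $\D_A(C_p)\ge2$ for primes $p>k$.

Fix $G_0=\bigoplus_{l=1}^tC_{m_l}$ with $N=\D_A(G_0)-1\ge1$. By \eqref{super}, the group $\bigoplus_lC_{m_l^j}$ has an $A$-free sequence of length $jN$ for every $j\ge1$. Lift its terms to $\Z^t$ using least nonnegative residues. Every nontrivial weighted sum of the lifts is a nonzero vector whose $l$-th coordinate has absolute value less than $M_l/2$, where $M_l=2kjNm_l^j$.

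The map $x\mapsto x_1+M_1x_2+M_1M_2x_3+\ldots$ sends such a vector to a nonzero integer of absolute value less than $\prod M_l$. Thus $\D_A(C_n)>jN$ whenever $n\ge(2kjN)^t|G_0|^j$. Choosing $G_0$ suitably, we get for each $\eps>0$ a constant $C$ with
$$\D_A(C_n)-1\ge(c_A-\eps)\log n-C\qquad\mbox{for all }n.$$
Summing over the cyclic factors of $G$ by means of \eqref{super} completes the proof.
\end{proof}

We end with the two examples. First let $n=k^2-1$ and $A=\{1,k\}$. The length of a zero-sum of weights is divisible by $k-1$, and $k-1$ weights have sum less than $n$. So $\D_A(C_n)\ge2(k-1)$, about twice the value in Corollary \ref{small}.

Next let $n=b^{r+1}$, $m=b^r$ and $A=1+m\Z$, so that $\g_A(n)=m=n^{r/(r+1)}$. For $0\le j<r$, the element $(b^{r-j},1)$ of $C_n\oplus C_{b^j}$ generates a subgroup $C_{b^{j+1}}$ with quotient $C_m$. Hence $C_n^r$ has a chain of subgroups with $r+1$ quotients isomorphic to $C_m$. By \eqref{super}, $\D_A(C_n^r)>(r+1)(m-1)$, so the exponent in Theorem \ref{homo} cannot be lowered.

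\end{document}
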